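\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\K{\mathbb K}
\def\Ca{\mathcal C}\def\G{\mathcal G}\def\U{\mathcal U}\def\E{\mathcal E}
\def\Oc{\mathcal O}\def\Vc{\mathcal V}\def\1{\mathbf 1}
\def\la{\lambda}\def\om{\omega}\def\ep{\epsilon}
\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}\def\tr{\operatorname{tr}}
\def\cu{{\cup}}\def\ca{{\cap}}

\begin{document}
\title[$G_2$ categories over rings]{Tensor categories of type $G_2$ at all levels and over all rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the monoidal categories with the fusion rules $G_{2,k}$, for every $k\geq1$ and over every commutative ring. No braiding, pivotal structure or rigidity is assumed. All of them come from a single category over an explicit ring of real cyclotomic numbers. The same is proved for rigid categories with the untruncated $G_2$ fusion rules.
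\end{abstract}
\maketitle

In type $A$, the fusion rules alone determine a complex tensor category, up to a parameter $q$ and a twist \cite{FK}, \cite{KW}. The classification in \cite{TW} for the other classical types assumes a braiding. For $G_2$, Martirosyan and Wenzl \cite{MW} showed that a complex \emph{ribbon} category with the fusion rules of $G_2$, or with their truncation $G_{2,k}$, is the quantum group category $\U_q$ or its semisimple quotient $\bar\U_q$. Their proof rests on representations of braid groups, so the braiding is needed from the start.

We remove this hypothesis at every level, and we replace $\C$ by an arbitrary commutative ring. Let $\Psi_e\in\Z[Q]$ be the minimal polynomial of $2\cos(2\pi/e)$, and put
$$\Oc_m=\begin{cases}\Z[Q]/(\Psi_m)& m\text{ prime},\\ \Z[1/m][Q]/(\Psi_m)& m\text{ composite},\\ \Z[Q][\Psi_e^{-1}:e\geq2]& m=\infty.\end{cases}$$
As in \cite{MW}, we set $\ell=k+12$, and $k=\infty$ stands for the untruncated rules. Let $m=\ell$, except that $m=5$ for $k=3$ and $m=9$ for $k=6$. Categorifications over a ring are defined in Section \ref{sec:def}. Over a field they are the split semisimple monoidal categories with the given fusion rules.

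\medskip
\noindent{\bf Main theorem} (see Theorem \ref{main} and Corollary \ref{fields})
(a) Let $1\leq k<\infty$. There is a categorification $\G$ of $G_{2,k}$ over $\Oc_m$ with the following property. Every categorification over a commutative ring $R$ is equivalent, preserving labels, to the base change of $\G$ along exactly one homomorphism $\Oc_m\to R$. The equivalence is unique up to a unique isomorphism.

(b) The same holds for $k=\infty$ and rigid categorifications.

(c) For finite $k\neq3,6$, every semisimple monoidal category over $\C$ with the fusion rules $G_{2,k}$ is equivalent to $\bar\U_q$, where $q^2$ has order $\ell$. In particular, it has a ribbon structure.

(d) For the same $k$, the number of labelled categorifications over an algebraically closed field of characteristic $p$ is $\varphi(\ell)/2$ if $p\nmid\ell$, one if $p=\ell$, and zero otherwise.

\medskip
The first ingredient is the calculus of trivalent graphs of Kuperberg \cite{Ku1}, \cite{Ku2}. Morrison, Peters and Snyder \cite{MPS} recovered his relations from bounds on dimensions, for complex nondegenerate pivotal categories \emph{generated} by a trivalent vertex. Snyder and Spencer \cite{SS} gave a version of Kuperberg's argument over rings and used it to study deformations of his category. In our situation neither generation nor a pivotal structure is given, and fusion categories need not be pivotal \cite{NP}. We obtain the relations directly from the fusion rules.

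The second ingredient is Lemma \ref{vanish}, a dimension count for Temperley--Lieb modules. Like the arguments with lowest weight vectors in \cite{J}, it examines the first tensor power in which something unexpected could occur. We use it twice: to show that the double dual is trivial, and to show that $\bar\U_q$ stays semisimple modulo every prime of $\Oc_\ell$. It works in the same way at small and at large levels.

Section 1 contains the definitions and settles rigidity. Section 2 attaches a parameter $Q$ to a categorification. We construct the pivotal structure in Section 3 and use it in Section 4 to determine $Q$. The category $\G$ is built in Section 5. Section 6 contains the classification and its consequences.

\section{Categories of type $G_2$ over a ring}

\subsection{Fusion rules}\label{sec:rules}
See \cite{AP} and \cite[Section 1]{MW} for the following facts. We write $\mu=(a,b)$ for the weight $a\Lambda_1+b\Lambda_2$ and call $|\mu|=a+2b$ its degree. Its inner products with the positive roots are
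\begin{equation}\label{six}
a,\quad a+3b,\quad 2a+3b,\quad 3b,\quad 3a+3b,\quad 3a+6b.
\end{equation}
Let $n_e(\mu)$ count how many of these are divisible by $e$. For $\rho=(1,1)$ they are $1,4,5,3,6,9$. Put $(\mu,\theta)=3a+6b$ if $3\mid\ell$, and $(\mu,\theta)=2a+3b$ otherwise. The \emph{labels} are the dominant weights $\la$ with $(\la+\rho,\theta)<\ell$.

The fusion ring has a basis $X_\la$ indexed by the labels, and it is a quotient of the representation ring of $G_2$. For finite $\ell$, the Weyl character of a dominant weight $\la$ maps to $0$ if $n_\ell(\la+\rho)>0$, and to a basis element up to sign otherwise. We write $V,A,S,Z,T$ for the labels $(1,0),(0,1),(2,0),(1,1),(3,0)$. The ring is generated by $V$ and $A$.

\emph{Until Section \ref{sec:low} we assume $k\neq3,6$.} Then the following hold.
\begin{itemize}
\item[(F1)] Each $X_\la$ is self-dual and first occurs in $V^{|\la|}$. The product $X_\la V$ is multiplicity free, and its summands have the form $X_{\la+\gamma}$ with $\gamma$ zero or a short root.
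\item[(F2)] We have $V^2=\1+V+A+S$, $AV=V+S+Z$ and $SV=V+A+S+Z+T$. In particular, $A$ is not in $AV$ and $V$ is not in $A^2$.
\item[(F3)] The multiplicity of a label $(n-2j,j)$ in $A^cV^{n-2c}$ is $0$ for $j<c$, is $1$ for $j=c$, and is at most $n-2c-1$ for $j=c+1$.
\end{itemize}

\subsection{Categorifications}\label{sec:def}
\begin{definition}
A \emph{categorification} over a commutative ring $R$ is an additive, idempotent complete, $R$-linear monoidal category with objects $X_\la$ indexed by the labels, such that:
\begin{itemize}
\item $X_0=\1$ and $\Hom(X_\la,X_\mu)=\delta_{\la\mu}R$;
\item every object is a summand of a finite direct sum of the $X_\la$;
\item the projective modules $\Hom(X_\nu,X_\la\otimes X_\mu)$ have the ranks prescribed by the fusion rules.
\end{itemize}
An equivalence \emph{preserves labels} if it maps each $X_\la$ to $X_\la\otimes_RL_\la$ for an invertible module $L_\la$.
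\end{definition}

Base change means tensoring the Hom modules and completing under idempotents. Over a local ring every object is a direct sum of the $X_\la$. Until Section 5 the ring $R$ is local, with residue field $\K$.

We take our categories to be strict and omit $\otimes$ between objects. For $g:V^a\to V^b$ we write $g_j=1_{V^{j-1}}\otimes g\otimes1$, and we call $a+b$ the \emph{valence} of $g$. The projections of $V^2$ onto its summands are $p_\1,p_V,p_A,p_S$, and $p_X^{(j)}=(p_X)_j$. By (F1), $V^n$ is a direct sum indexed by the paths of length $n$ from $0$ in the fusion graph of $V$. The corresponding \emph{path idempotents} are products of isotypic projections of $V,V^2,\dots,V^n$.

\subsection{The parameter}\label{sec:par}
Let $Q\in\K$, and write $Q=\xi+\xi^{-1}$ in an extension of $\K$. Put $E(Q)=\{e\geq2:\Psi_e(Q)=0\}$. This set is empty if $\xi$ has infinite order. If $\xi$ has order $e_0$, it consists of the numbers $e_0p^s\geq2$, where $p$ is the characteristic and only $s=0$ occurs in characteristic zero.

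Let $e(Q)=\min E(Q)$, with $\min\emptyset=\infty$. Then $e(Q)$ divides all elements of $E(Q)$, and $1+\xi+\dots+\xi^{j-1}=0$ if and only if $e(Q)\mid j$. A homomorphism $\Oc_m\to R$ is the same as an element $Q\in R$ whose residue satisfies $e(Q)=m$ and, for finite $m$, such that $\Psi_m(Q)=0$.

\subsection{Rigidity}
Let $X$ be a label, and choose generators $\cu:\1\to X^2$ and $\ca:X^2\to\1$. Then $\ca\cu$ is a unit. Evaluating $(\ca\otimes\ca)\cu_2\cu$ in two ways shows that the scalars $\ca_1\cu_2$ and $\ca_2\cu_1$ agree. So $X$ is rigid if and only if this scalar is a unit; compare \cite[Section 2.1]{EP}.

\begin{lemma}\label{rigid}
If $k$ is finite, then $X$ is rigid.
\end{lemma}
\begin{proof}
We may work over $\K$. For an object $U\neq0$, let $U^\circ\subset UX$ be the smallest subobject such that $1_U\otimes\cu$ factors through $U^\circ X$. This construction is additive, and $(U'U)^\circ\subset U'U^\circ$.

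Let $\phi(U)$ be the ratio of the Frobenius--Perron dimensions of $U^\circ$ and $UX$. Choose a simple $U$ with $\phi(U)$ minimal. Then $\phi(U^2)\leq\phi(U)$. But $\phi(U^2)$ is a weighted average of the values of $\phi$ on the simple summands of $U^2$, and one of these is $\1$. Hence $\phi(U)=\phi(\1)=1$. It follows that $X^\circ=X^2$, so $\ca_1\cu_2\neq0$.
\end{proof}

For $k=\infty$ we assume rigidity. From now on $X=V$ and $\ca_1\cu_2=1$. We can then bend strands, and we define $\tr f$ for $f\in\End(V^n)$ by closing all strands on the right.

The double dual $\delta(f)=f^{**}$ is a strict monoidal automorphism of the category of powers of $V$. It fixes $\cu$ and $\ca$. It fixes the isotypic projections by (F1), and hence all path idempotents. The trace of a path idempotent is a unit. Indeed, it is a coevaluation $\1\to X_\la X_\la$ followed by an evaluation, and $\1$ occurs once in $X_\la X_\la$; see \cite[Proposition 4.8.4]{EGNO}.

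\section{Determining the relations}

\subsection{The trivalent vertex}\label{sec:vertex}
Choose a generator $Y$ of $\Hom(V,V^2)$, and define $M:V^2\to V$ by $MY=1$. By bending, $\ca_1Y_2$ generates $\Hom(V^2,V)$. So $\ca$ and $\cu$ can be normalized in exactly one way such that
\begin{equation}\label{norm}
M=\ca_1Y_2,\qquad \ca_1\cu_2=1.
\end{equation}
Put $d=\ca\cu$, $E=\cu\ca=dp_\1$ and $I=YM=p_V$.

Since $\Hom(\1,V^3)$ has rank one, $Y_1\cu=\om Y_2\cu$ for a unit $\om$. This gives $M_1\cu_2=\om Y$, and then
$$M_1Y_2\cu_2=\om^2Y_2Y,\qquad M_2Y_1\cu_2=\om Y_2Y.$$
Hence $M_1Y_2=\om M_2Y_1$ in $\End(V^2)$. On $\cu$, the morphisms $M_1Y_2$ and $M_2Y_1$ act by $\om^{-1}$ and $\om$, so $\om^3=1$. A planar trivalent graph therefore defines a morphism up to a power of $\om$. We write $\doteq$ for equality up to such a power.

Let $H=\om M_1Y_2$, and let $1,t,x,y$ be its eigenvalues on $\1,V,A,S$. Computing $M_2(Y\otimes Y)$ and $(M\otimes M)Y_2$ in two ways gives
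\begin{equation}\label{tree}
H_1Y_2=\om H_2Y_1,\qquad M_2H_1\doteq M_1H_2.
\end{equation}
Let $\iota:A\to V^2$ and $\pi:V^2\to A$ be the inclusion and the projection. Put $u=Y_1\iota$ and $v=\om Y_2\iota$. These lie in $\Hom(A,V^3)$, which has rank two and on which $p_V^{(j)}+p_S^{(j)}=1$ for $j=1,2$. We have $p_V^{(1)}v=xu$ and $p_V^{(2)}u=xv$. So \eqref{tree} yields
\begin{equation}\label{Arel}
yv+(t-y)xu=\om^2\big(yu+(t-y)xv\big).
\end{equation}
Finally, rotation by one strand is an automorphism of the module $\End(V^2)$. Up to powers of $\om$ it exchanges $1$ with $E$ and $I$ with $H$, and it fixes the square $H^2$.

\subsection{The eigenvalues of $H$}
\begin{lemma}\label{ynonzero}
The eigenvalue $y$ is a unit.
\end{lemma}
\begin{proof}
We work over $\K$ and suppose $y=0$. If $tx=0$, then $H^2$ is a combination of $H$ and $E$. By rotation it is a combination of $I$ and $1$. This is impossible, because its eigenvalues on $\1$ and $S$ differ.

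So $tx\neq0$, and \eqref{Arel} shows that $u$ and $v$ are proportional. In the same way, the second identity in \eqref{tree} shows that $\pi M_1$ and $\pi M_2$ are proportional. Thus $p_V^{(1)}=p_V^{(2)}$ and $p_S^{(1)}=p_S^{(2)}$ on $\Hom(A,V^3)$.

Next consider the three-dimensional space $\Hom(S,V^3)$. Let $u',v'$ be the restrictions of $Y_1,Y_2$ to $S\subset V^2$. As $y=0$, we have $p_V^{(1)}v'=p_V^{(2)}u'=0$. Hence $u',v'$ are independent, and \eqref{tree} gives $p_A^{(1)}v'=\om p_A^{(2)}u'$. If this vector is nonzero, the rank one idempotents $p_A^{(1)}$ and $p_A^{(2)}$ have the same image. If it is zero, they have the same kernel, spanned by $u'$ and $v'$.

On $W=\Hom(\1,V^5)$ we have projections $p_X^{(j)}$ for $j\in\Z/5$, and conjugation by the rotation shifts $j$. (The period is five because $p_X^{(j)}$ is also the $X$-isotypic projection on the other three factors.) We have $p_X^{(4)}W\cong\Hom(X,V^3)$. By the second paragraph,
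$$\ep_j=p_A^{(j)}p_S^{(j+2)}=p_A^{(j)}p_S^{(j+3)}$$
is an idempotent of rank one. By the third, $\ep_1$ and $\ep_2$ have the same image or the same kernel. By rotation, all $\ep_j$ have the same image or all have the same kernel. This contradicts $\ep_1\ep_3=0$.
\end{proof}

Write $e_j=p_A^{(j)}$. On $\Hom(Z,V^3)$ the idempotents $e_1,e_2$ have rank one, and on $\Hom(T,V^3)$ they vanish. Hence there is a $\beta\in R$ with
\begin{equation}\label{TL}
e_1e_2e_1\equiv\beta e_1,\qquad e_2e_1e_2\equiv\beta e_2
\end{equation}
modulo sums of endomorphisms of $V^3$ which factor through $V^2$.

\begin{proposition}\label{eigen}
We have $\om=1$, the vectors $u,v$ form a basis of $\Hom(A,V^3)$, and $\beta$ is a unit. Put $Q=\beta^{-1}-2$. Then $\Psi_e(Q)$ is a unit for $e=2,3,7,8,12$, and
$$y=\frac{-1}{(Q+1)(Q^2-2)},\qquad x=-(Q+1)y,\qquad t=(Q^2-1)y,$$
$$d=(Q^2-3)(Q^3+Q^2-2Q-1).$$
\end{proposition}
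\begin{proof}
The composite $e_1H_2e_1$ contains $\pi M_2(\iota\otimes1):AV\to A$, so it is zero by (F2). On $\Hom(Z,V^3)$ we have $H_2=y+(x-y)e_2$. Therefore $y=(y-x)\beta$, and both $y-x$ and $\beta$ are units. In particular, $1,E,I,H$ is a basis of $\End(V^2)$. Comparing eigenvalues gives
\begin{equation}\label{square}
H^2=(x+y)H+(t-x)(t-y)I-xy\,1+d^{-1}(1-x)(1-y)E.
\end{equation}
Rotating this identity, we obtain
\begin{equation}\label{rot}
(t-x)(t-y)\doteq x+y,\qquad (1-x)(1-y)\doteq-xyd.
\end{equation}

Suppose that $u,v$ are dependent over $\K$. There we have $v=xu$ and $x^2=1$. By \eqref{rot}, neither $x$ nor $y$ equals $1$. So $x=-1\neq1$, and \eqref{Arel} reads $-t=\om^2t$, whence $t=0$. Now $\tr H=0$ because $\Hom(\1,V)=0$. The graph $\tr H^3$ contains a triangle, so it is a multiple of $t$. Therefore
$$0=\tr(H^3-H)=y(y^2-1)\tr p_S.$$
This is impossible, since $y\neq0,1,x$.

So $u,v$ is a basis over $R$. Comparing coefficients in \eqref{Arel} gives $y=\om y$, hence $\om=1$ and $y=(t-y)x$. In particular $x$ is a unit, and the relations \eqref{rot} are equalities. From $y=(y-x)\beta$ we get $x=-(Q+1)y$, so $t-y=-1/(Q+1)$. The first relation in \eqref{rot} now gives $t-x=-Qx$. This determines $t$ and $y$, and the second relation determines $d$. Finally, the polynomials $\Psi_2,\Psi_3,\Psi_7,\Psi_8,\Psi_{12}$ are $Q+2$, $Q+1$, $Q^3+Q^2-2Q-1$, $Q^2-2$, $Q^2-3$.
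\end{proof}

We call $Q$ the \emph{parameter}. It is invariant under equivalences which preserve labels, and it commutes with base change. For $\U_q$ and $\bar\U_q$ one has $\beta=(q+q^{-1})^{-2}$, see \cite[Proposition 3.1]{MW}. So their parameter is $q^2+q^{-2}$.

\subsection{Evaluating graphs}
Since $\om=1$, planar trivalent graphs define morphisms without ambiguity. Let $\Lambda$ be the ring obtained from $\Z[Q]$ by inverting the five polynomials above. We have
\begin{equation}\label{pA}
p_A=(x-y)^{-1}\big(H-y\,1-(t-y)I-d^{-1}(1-y)E\big).
\end{equation}
Taking the trace and substituting the values from Proposition \ref{eigen} gives
\begin{equation}\label{dims}
\tr1_V=\Psi_7\Psi_{12}(Q),\qquad\tr p_A=\Psi_7\Psi_8\Psi_{15}(Q).
\end{equation}

\begin{proposition}\label{evaluate}
The value of a closed graph is the specialization of an element of $\Lambda$ which does not depend on the category. For a given boundary, all graphs are $\Lambda$-combinations of finitely many.
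\end{proposition}
\begin{proof}
Circles, and faces with one, two or three sides, can be removed at the cost of the factors $d,0,1,t$. Squares are reduced by \eqref{square}. By (F2), the morphism $(p_A\otimes p_A)\cu_2Y:V\to V^4$ vanishes. Expand it using \eqref{pA}. The term with $H\otimes H$ is the pentagon, and its coefficient is a unit of $\Lambda$. Every other term has fewer vertices or contains a triangle or a square. So pentagons can be reduced as well.

We conclude as in \cite{Ku1}, \cite{Ku2}. By Euler's formula, every nonempty closed graph admits one of these reductions. Moreover, only finitely many graphs with a given boundary have no circle and no inner face with fewer than six sides \cite{Ku2}.
\end{proof}

\section{The pivotal structure}

\subsection{A vanishing lemma}
Let $\E$ be an additive, idempotent complete monoidal category over a field $\K$, with finite-dimensional Hom spaces. Suppose that trivalent graphs define morphisms between the powers of an object $V$, and that they satisfy the relations of Proposition \ref{evaluate} for some homomorphism $\Lambda\to\K$. Define $p_A$ by \eqref{pA}, let $A$ be its image, and put $\beta=(Q+2)^{-1}$. We do not assume that $\E$ is semisimple.

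\begin{lemma}\label{vanish}
Let $r=2n+i\geq5$ with $i\in\{1,2\}$. Let $N$ be a subspace of $\Hom(\1,V^r)\cong\Hom(V^n,V^nV^i)$. Assume the following.
\begin{itemize}
\item[(i)] For the labels of degree at most $n$ there are summands $X_\la$ of $V^{|\la|}$ with $\Hom(X_\la,X_\mu)=\delta_{\la\mu}\K$ and $\dim\Hom(X_\mu,X_\la V)\leq1$. Each $A^cV^{n-2c}$, $c\geq0$, is a direct sum of these, as prescribed by the fusion rules.
\item[(ii)] If $r\geq6$, then \eqref{TL} holds.
\item[(iii)] If $g:V^a\to V^b$ has valence less than $r$, then $g_jN\subset N$ for $b=a$, and $g_jN=0$ for $b<a$.
\item[(iv)] The components of $N$ in $\Hom(X_\la,X_\la V^i)$ vanish. If $r=5$, so do those in $\Hom(A,SV)$ and $\Hom(S,AV)$.
\end{itemize}
Then $N=0$.
\end{lemma}
\begin{proof}
By (iii), $N$ is a bimodule over the split semisimple algebra $\End(V^n)$, and only labels of degree $n$ contribute to it. Write $X_j$ for $X_{(n-2j,j)}$. By (iv),
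\begin{equation}\label{decomp}
N=\bigoplus_{j\neq j'}\Hom(V^n,X_{j'})\otimes\Hom(X_j,V^n)\otimes N_{jj'},
\end{equation}
where $N_{jj'}\subset\Hom(X_{j'},X_jV^i)$. For $r=5$ this is zero by (iv). So let $r\geq6$, and suppose $N\neq0$.

By (ii) and (iii), the idempotents $e_1,\dots,e_{r-1}$ act on $N$ and satisfy $e_he_{h\pm1}e_h=\beta e_h$ there. Since $p_A$ is invariant under a half turn, those on the first $n$ strands act on the first factor in \eqref{decomp} by composition with copies of $p_A$. Those on the next $n$ strands act on the second factor.

Call a product of $c$ pairwise nonadjacent generators $e_h$ a \emph{$c$-product}. As $\beta\neq0$, we can move the factors one step at a time, so all $c$-products have the same rank on $N$. Let $B$ be the largest $c$ for which this rank is nonzero. By (F3), $N_{jj'}\neq0$ implies $j+j'\leq B$.

Put $c=\min(\lfloor B/2\rfloor,\lfloor n/2\rfloor)$. Let $f$ be a $2c$-product with $c$ factors in each of the two blocks of $n$ strands. Then $fN\neq0$, and only terms with $j,j'\geq c$ contribute to it. In such a term $j\neq j'$ and $j,j'\leq n/2$. This forces $c<\lfloor n/2\rfloor$, so $c=\lfloor B/2\rfloor$. Therefore
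$$B=2c+1\quad\text{and}\quad\{j,j'\}=\{c,c+1\}$$
in every term of $fN$.

Suppose $i=2$. Then $fe_{r-1}$ is a $B$-product, so it is nonzero on $N$. Hence $e_{r-1}N_{jj'}\neq0$ for a pair with $j+j'=B$. By (F3) some $(B+1)$-product is nonzero on $N$, a contradiction.

Suppose $i=1$, and put $s=n-2c$. By (F3) and (i), $\dim fN\leq2(s-1)$. The space $N'=e_1e_3\cdots e_{4c-1}N$ has the same dimension. The $2s$ generators $g_h=e_{4c+h}$, $1\leq h\leq2s$, act on it. Since $B=2c+1$, each of them is nonzero on $N'$, while products of two nonadjacent ones vanish. Choose $0\neq w_1\in g_1N'$ and put $w_{h+1}=g_{h+1}w_h$. Then $g_hw_{h+1}=\beta w_h$, so all $w_h$ are nonzero. Moreover, $g_{h+1}$ kills $w_1,\dots,w_{h-1}$ but not $w_h$. Thus $w_1,\dots,w_{2s-1}$ are independent, again a contradiction.
\end{proof}

\subsection{The double dual}
\begin{proposition}\label{pivotal}
In a rigid categorification over a field, $\delta$ is the identity.
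\end{proposition}
\begin{proof}
The functor $\delta$ fixes all graphs, and hence all morphisms of valence at most four. Let $r\geq5$, and assume that it fixes those of valence less than $r$. We apply Lemma \ref{vanish} to $N=(\delta-1)\Hom(\1,V^r)$, taking the $X_\la$ to be images of path idempotents.

Conditions (i) and (ii) hold, and (iii) follows from the induction hypothesis. The components of $N$ lie in the image of $\delta-1$. So for (iv) it suffices to show that $\delta$ is trivial on the spaces named there.

By (F1), $\End(X_\la V)$ is spanned by path idempotents, so $\delta$ is trivial on it. By bending, $\delta$ is trivial on $\Hom(X_\la,X_\la V^2)$. The space $\Hom(X_\la,X_\la V)$ embeds into this one by means of $Y$. Finally, $\Hom(A,SV)$ lies in $\Hom(A,V^3)$, which is spanned by the fixed vectors $u$ and $v$. Duality and bending identify it with $\Hom(S,AV)$.
\end{proof}

\section{Getting the parameter from dimensions}

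\subsection{The dimension formula}
Whenever $\delta$ is the identity, the trace defines a homomorphism from the fusion ring to $R$. By \eqref{dims} it agrees with the quantum dimension on $V$ and $A$, and hence on all Weyl characters. For strictly dominant $\mu$, its value on the character with highest weight $\mu-\rho$ is therefore given by Weyl's formula:
\begin{equation}\label{Weyl}
D(\mu)=\prod_{\gamma>0}\frac{[(\mu,\gamma)]}{[(\rho,\gamma)]}
=\Psi_2^{(n_2(\mu)-2)/2}\prod_{e\geq3}\Psi_e^{\,n_e(\mu)-n_e(\rho)}.
\end{equation}
Here $[j]=(q^j-q^{-j})/(q-q^{-1})$. The expression is a polynomial in $Q=q^2+q^{-2}$, so all exponents are nonnegative.

\subsection{The order of the parameter}
\begin{proposition}\label{order}
The parameter of a rigid categorification over a field satisfies $e(Q)=\ell$.
\end{proposition}
\begin{proof}
Put $e=e(Q)$. Proposition \ref{pivotal} allows us to use \eqref{Weyl}, and labels have nonzero trace. If $e$ is finite, then $D(e\rho)=0$. This proves the claim for $\ell=\infty$. For finite $\ell$ and strictly dominant $\mu$ we obtain
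\begin{equation}\label{crit}
n_\ell(\mu)>0\iff n_{e'}(\mu)>n_{e'}(\rho)\ \text{ for some }e'\in E(Q).
\end{equation}
Take $\mu$ with $(\mu,\theta)=\ell$. All six numbers \eqref{six} are then less than $2\ell$, so $e<2\ell$.

Suppose first that $n_e(\rho)=0$. Then \eqref{crit} gives $n_\ell((e,b))>0$ for all $b\geq1$. If $\ell\nmid e$, the last five numbers in \eqref{six} account for at most six classes of $b$ modulo $\ell/\gcd(\ell,3)$, and this modulus is at least seven. So $\ell\mid e$, and $e=\ell$.

It remains to exclude $e\in\{2,3,4,5,6,9\}$. Proposition \ref{eigen} excludes $2$ and $3$. For $e=4,6$ we have $n_e(2\rho)>n_e(\rho)$, although $Z$ is a label.

Let $e=9$. Then the characteristic is not $3$. Applying \eqref{crit} to $3\rho$ gives $\ell=27$. But \eqref{crit} then fails for $\mu=(7,1)$, whose six numbers are $7,10,17,3,24,27$.

Let $e=5$. Applying \eqref{crit} to $5\rho$ gives $\ell\in\{20,25,30,45\}$, so $(4,1)$ is a label. We use a Temperley--Lieb obstruction, as in \cite[Lemma 3.2]{MW}. The space $\Hom(X_{(4,1)},V^6)$ has a path basis $w_2,\dots,w_6$, indexed by the position of the step $(-1,1)$. On it, $e_1$ is the projection onto $w_2$. For $2\leq j\leq5$, the idempotent $e_j$ has rank one, preserves the span of $w_j,w_{j+1}$ and kills the other basis vectors. Let $1-a_j$ and $a_j$ be its diagonal entries at $w_j$ and $w_{j+1}$, and put $a_1=1$. Taking matrix traces in \eqref{TL} gives $a_j(1-a_{j+1})=\beta$ for $j\leq4$. So $a_1,\dots,a_4$ are nonzero, and the recursion gives
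$$a_4=\frac{1-3\beta+\beta^2}{1-2\beta}=\frac{\beta^2\,\Psi_5(Q)}{1-2\beta}.$$
This contradicts $\Psi_5(Q)=0$.
\end{proof}

\section{The universal category}

Let $\U=\bar\U_q$ with $q=\exp(\pi\sqrt{-1}/\ell)$, or $\U=\U_q$ with $q$ transcendental if $\ell=\infty$. We embed $\Oc=\Oc_\ell$ into $\C$ by $Q=q^2+q^{-2}$. We use two known facts.
\begin{itemize}
\item[(U1)] Graphs span all spaces $\Hom_\U(V^a,V^b)$. For $\ell=\infty$ see \cite{Ku2}. In general it follows from \cite[Theorem 5.5]{MW}, which says that the braid group generates $\End_\U(V^n)$.
\item[(U2)] The braiding $c$ of $V$ with itself has the eigenvalues $q^{-12},-q^{-6},-1,q^2$ on $\1,V,A,S$. The double braiding acts on $X_\mu\subset X_\la V$ by $q^{C_\mu-C_\la-12}$, where $C_\la=(\la+2\rho,\la)$; see \cite[Propositions 1.6 and 3.9]{MW}.
\end{itemize}

\subsection{Reduction at a valuation}
Let $\Vc$ be a valuation ring of $\C$ containing $\Oc$. It contains $q^{\pm1}$. Call a morphism of $\U$ \emph{integral} if it is a $\Vc$-combination of graphs. By Proposition \ref{evaluate} and (U1), the integral morphisms form a free $\Vc$-module of full rank in each Hom space. By Section \ref{sec:par}, $[j]$ is a unit of $\Vc$ whenever $j\neq0$ and $\ell\nmid j$. In particular, the traces of all labels are units.

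\begin{proposition}\label{integral}
All path idempotents are integral, and the pairing $\tr(gf)$ on integral morphisms is perfect.
\end{proposition}
\begin{proof}
We show by induction on $n\geq2$ that the path idempotents of length at most $n$ are integral, and that the pairing is perfect in valence at most $2n$. For $n=2$ this follows from \eqref{pA}, since the four $p_X$ span $\End(V^2)$ and have invertible traces.

Assume the statement for $n$. For $|\la|\leq n$, let $X_\la$ be a path summand of $V^{|\la|}$. We use the following remark. If $X_\mu$ occurs once in an integral summand $U$ of $V^a$, and the pairing is perfect in valence $a+|\mu|$, then $X_\mu$ splits off from $U$ by integral morphisms. Thus every path summand of length at most $n$ is integrally isomorphic to some $X_\la$. Also, the summands of $X_\la V$ of degree less than $|\la|$ split off integrally.

To separate the other summands we use Jucys--Murphy elements, as in \cite[Section 5]{MW}, but we rescale them. By (U2), both $c$ and $(c^2-1)/(q^2-1)$ are integral. Hence so is
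$$\Omega=\frac{c_h\cdots c_1c_1\cdots c_h-1}{q^2-1},\qquad h=|\la|.$$
Its eigenvalues on two summands $X_{\la+\gamma}$ and $X_{\la+\gamma'}$ differ by a power of $q$ times $[j]$, where $2j=C_{\la+\gamma}-C_{\la+\gamma'}$. We check that $[j]$ is a unit when $\gamma\neq\gamma'$ have nonnegative degree.
\begin{itemize}
\item If $\gamma,\gamma'$ are roots and not opposite, then $\gamma-\gamma'$ is a root and $j=(\la+\rho,\gamma-\gamma')$. This is not a multiple of $\ell$, since $\la$ is a label.
\item If they are opposite, they are $\pm(2,-1)$. For $\la=(a,b)$ we get $0<|j|=2a+2<\ell$.
\item If $\gamma'=0$, then $j$ lies between $(\la+\rho,\gamma)$ and $(\la+\gamma+\rho,\gamma)$. These are nonzero, have the same sign, and have absolute value less than $\ell$.
\end{itemize}
By interpolation, all path idempotents of length $n+1$ are integral.

Now reduce the integral morphisms modulo the maximal ideal of $\Vc$, and let $\E$ be the additive idempotent completion. The radicals of the pairings form a tensor ideal of $\E$. We apply Lemma \ref{vanish} to the radical $N$ in valence $r$, first for $r=2n+1$ and then for $r=2n+2$.

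We have just verified (i). Condition (iii) holds because the radical vanishes in smaller valence. For (ii), the differences of the two sides in \eqref{TL} are supported on path summands of $V^3$ of degree at most two. These are integrally isomorphic to summands of $V^2$ once the pairing is perfect in valence five.

For (iv), note that $\End_\E(X_\la V)$ is spanned by orthogonal idempotents of nonzero trace, so its radical is zero. Bending and composing with $Y$ give the same for $\Hom_\E(X_\la,X_\la V^i)$. The pairing of $u,v$ with $\pi M_1,\pi M_2$ has determinant
$$1-x^2=\frac{(Q^2-1)(Q^2-3)}{(Q^2-2)^2}=\frac{\Psi_3\Psi_6\Psi_{12}}{\Psi_8^2}$$
up to a unit, and this is invertible. So the radical vanishes on $\Hom_\E(A,V^3)$, hence on $\Hom_\E(A,SV)$ and, by duality, on $\Hom_\E(S,AV)$. Thus $N=0$.
\end{proof}

\subsection{Construction of $\G$}
Let $L(a,b)\subset\Hom_\U(V^a,V^b)$ be the $\Oc$-span of the graphs. These modules form a monoidal category. Let $\G$ be its additive idempotent completion.

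\begin{theorem}\label{exist}
The category $\G$ is a rigid categorification over $\Oc$ with parameter $Q$.
\end{theorem}
\begin{proof}
The pairings of graphs lie in $\Oc$ by Proposition \ref{evaluate}. Let $\mathfrak p$ be a prime of $\Oc$, and choose $\Vc$ dominating $\Oc_{\mathfrak p}$. By Proposition \ref{integral}, the matrix of these pairings has a minor of size $\dim\Hom_\U(V^a,V^b)$ which is not in $\mathfrak p$. The corresponding graphs form a basis of $L(a,b)_{\mathfrak p}$. Hence $L(a,b)$ is projective, its pairing with $L(b,a)$ is perfect, and $L(a,b)\otimes_\Oc\C=\Hom_\U(V^a,V^b)$. In particular, a morphism lies in $L(a,b)$ if its pairings with all graphs lie in $\Oc$.

For a path idempotent these pairings lie in every $\Vc$, so they are integral over $\Oc$. They also lie in $\mathbb Q(Q)$. Indeed, an automorphism of $\C$ fixing $Q$ acts semilinearly and monoidally on the spaces $L(a,b)\otimes_\Oc\C$. It fixes $V$ and $A$, hence all labels, and hence all path idempotents. Since $\Oc$ is integrally closed, the path idempotents belong to $\G$.

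Choose a path summand $X_\la$ for each label. The Hom module between two path summands is invertible if their endpoints agree, and zero otherwise. The pairing is perfect and the traces of labels are units. So each path summand is isomorphic to some $X_\la$ tensored with an invertible module. The fusion rules are those of $\U$.
\end{proof}

\section{Classification}

\subsection{Main result}
\begin{theorem}\label{main}
Let $\Ca$ be a categorification over a commutative ring $R$, assumed rigid if $k=\infty$. There is exactly one homomorphism $\Oc_m\to R$ such that $\Ca$ is equivalent to the base change $\G_R$, preserving labels. The equivalence is unique up to a unique monoidal isomorphism.
\end{theorem}
\begin{proof}
We treat $k\neq3,6$ here; the other two cases follow in Section \ref{sec:low}.

First let $R$ be local, and let $Q$ be the parameter of $\Ca$. By Proposition \ref{order}, its residue defines a homomorphism $\Oc\to\K$. By Proposition \ref{evaluate}, graphs have the same pairings in $\Ca_\K$ and in $\G_\K$. By Theorem \ref{exist}, the rank of these pairings is the full dimension prescribed by the fusion rules. So graphs span the Hom spaces between powers of $V$ in $\Ca_\K$. By Nakayama's lemma they span those in $\Ca$.

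In particular, $\delta$ is the identity over $R$, and \eqref{Weyl} applies. If $\ell$ is finite, take a strictly dominant $\mu$ with $(\mu,\theta)=\ell$. Then $D(\mu)=0$ in $R$. The numbers \eqref{six} are less than $2\ell$, and exactly one equals $\ell$. Hence $D(\mu)$ is $\Psi_\ell(Q)$ times a unit, and $\Psi_\ell(Q)=0$. So for all $\ell$ the parameter defines a homomorphism $\Oc\to R$.

Now let $R$ be arbitrary. Tensoring $V$ with an invertible module tensors $\Hom(V,V^2)$ with the same module. So we may assume that $\Hom(V,V^2)$ is free, with generator $Y$. The equations $MY=1$ and \eqref{norm} determine $M,\ca,\cu$ in turn. Indeed, each asks for a preimage under a linear map which is bijective at every prime. The scalar $\beta$ is also defined over $R$.

Checking at every prime, we see that $\om=1$, that $Q$ defines a homomorphism $\Oc\to R$, and that graphs span and have the same closed values as in $\G_R$. In any categorification, composition pairs $\Hom(\1,U)$ perfectly with $\Hom(U,\1)$. So in both $\Ca$ and $\G_R$, a combination of graphs vanishes exactly when it pairs to zero with all graphs. This gives the equivalence. It preserves $V$ and $A$, hence all labels. The homomorphism is unique because $Q$ is an invariant.

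Finally, let $F$ be an autoequivalence which preserves labels. Since $\Hom(FV,(FV)^2)$ is free, $FV\cong V$. Exactly one such isomorphism carries $F(Y)$ to $Y$. It also respects $M,\ca,\cu$, since these are determined by $Y$. As graphs span, it extends to a monoidal isomorphism from $F$ to the identity, and this is the only one.
\end{proof}

\subsection{The cases $k=3$ and $k=6$}\label{sec:low}
Over $\C$ these cases are known \cite{FK}, \cite{EO}. Let $m=5$ or $9$. The fusion ring is the even part of the truncated $SU(2)$ ring with basis $U_0,\dots,U_{m-2}$, see \cite[Lemma 1.5]{MW}. Since $m$ is odd, the whole ring is the tensor product of its even part with the group ring of $\{U_0,U_{m-2}\}$. So the category $\Ca'$ of $\Z/2$-graded objects of $\Ca$ categorifies the whole ring.

Let $R$ be local. The proof of Lemma \ref{rigid} shows that $U_1$ is rigid. We obtain a functor to $\Ca'$ from the Temperley--Lieb category with some loop value $\tau$. Define quantum integers by $[2]=\tau$. Wenzl's recursion \cite{W} shows inductively that the Jones--Wenzl idempotent $f_j$ is defined and has image $U_j$ for $j\leq m-2$. Its trace $[j+1]$ is therefore a unit, which permits the next step. The idempotent $f_{m-1}$ maps to zero, so $[m]=0$.

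Under these conditions the same recursion shows that the Temperley--Lieb category modulo $f_{m-1}$, once completed, categorifies the whole ring. It is therefore equivalent to $\Ca'$. The conditions say that $Q=\tau^2-2$ defines a homomorphism $\Oc_m\to R$. This $Q$ is an invariant of $\Ca$, because $Q+1$ is the loop value of $U_2$.

The ring $\Oc_m$ contains $\tau_0=2\cos(\pi/m)$. Let $\G$ be the even part of the above quotient over $\Oc_m$ with loop value $\tau_0$. In $R$, the element $\ep=\tau/\tau_0$ has square one. Multiplying the associator of $\Ca'$ by $\ep$ on triples of odd objects changes $\tau$ to $\tau_0$ and leaves the even part unchanged. Hence $\Ca\simeq\G_R$.

In $\G$, the morphisms between powers of $U_2$ are spanned by trivalent graphs. Indeed, a Temperley--Lieb diagram with $f_2$ attached at each pair of boundary points is zero, or it is a noncrossing partition without singletons. Each block expands into forests by the formula for $f_2$. So the last three paragraphs of the proof of Theorem \ref{main} apply, with $U_2$ in place of $V$. This completes the proof of that theorem. \qed

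\subsection{Consequences}
Again let $k\neq3,6$.

\begin{corollary}\label{fields}
Let $\K$ be a field of characteristic $p\geq0$.

(a) Let $k$ be finite. If $p\nmid\ell$, the labelled categorifications over $\K$ correspond to the roots of $\Psi_\ell$ in $\K$. If $p=\ell$, there is exactly one. If $p$ is a proper divisor of $\ell$, there is none. Over $\C$ they are the categories $\bar\U_q$ with $q^2$ of order $\ell$.

(b) For $k=\infty$, the rigid categorifications correspond to the elements $\xi+\xi^{-1}\in\K$ with $\xi$ not a root of unity, together with $Q=2$ if $p=0$.

(c) Over any ring $R$, a rigid categorification whose parameter is $\xi+\xi^{-1}$ for a unit $\xi\in R$ has a ribbon structure.
\end{corollary}
\begin{proof}
Parts (a) and (b) list the homomorphisms $\Oc\to\K$, see Section \ref{sec:par}. For (c), the braiding and the twist of $\U$ are defined over $\Oc[q^2]\cong\Oc[\xi]/(\xi^2-Q\xi+1)$, by (U2).
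\end{proof}

For $p=\ell$, the unique category is therefore the Verlinde category of $G_2$ constructed in \cite{GM}. The polynomial $\Psi_p(2+z)$ is Eisenstein of degree $(p-1)/2$. So this category lifts to $\Z_p[2\cos(2\pi/p)]$, but not to $\Z/p^2$, and it has nontrivial deformations over $\K[z]/(z^2)$. For $p\nmid\ell$ the roots of $\Psi_\ell$ are simple, and there are no such deformations.

\begin{corollary}
If labels may be permuted, two rigid categorifications over a local ring are monoidally equivalent if and only if their parameters agree, except for $k=9$. In that case the parameters must lie in the same orbit of $Q\mapsto Q^4-4Q^2+2$.
\end{corollary}
\begin{proof}
Relabelling $\G$ by an automorphism of the fusion ring gives a categorification over $\Oc$, and hence an endomorphism of $\Oc$. This commutes with base change, so it suffices to determine these endomorphisms over $\C$. By \cite[Theorem 6.9]{MW} they are trivial, except for $k=9$, where they are generated by $q^2\mapsto q^8$.
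\end{proof}

\subsection{Discussion and open questions}
1. Dimensions alone do not detect the primes removed in $\Oc_\ell$. For $\ell=25$ every label satisfies $n_5(\la+\rho)=1$. So no dimension \eqref{Weyl} of a label vanishes in characteristic $5$, and yet there is no categorification.

2. Rigidity cannot be dropped for $k=\infty$. The linearized category of crystals has the fusion rules of $G_2$ and is not rigid \cite[Section 3.1]{EP}. We have not classified the nonrigid categorifications for $k=\infty$.

3. Lemma \ref{vanish} uses two properties of $G_2$: the products $X_\la V$ are multiplicity free, and the top degree of $V^n$ is governed by the Temperley--Lieb algebra. The first also holds for the smallest nontrivial representations of $E_6$ and $E_7$. It would be interesting to find a similar dimension count for the algebras which occur there.

\end{document}
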